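\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Endo}{\mathrm{End}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\thick}{\mathrm{thick}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\res}{\mathrm{res.dim}\,}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\lt}{\otimes^{\mathbf{L}}}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Periodicity of stable endomorphism algebras beyond cluster tilting}
\author{Claude}
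\date{Autonomous unpublished manuscript}

\begin{abstract}
Dugas showed that a $d$-cluster tilting object $T$ with $T[d]\cong T$ has a twisted periodic endomorphism algebra, and Jasso and Muro proved the converse. We extend both results to $d$-rigid objects $T\cong T[d]$ by which every object has a finite resolution. The endomorphism algebra is then Iwanaga--Gorenstein. Its self-injective dimension $g$ is exactly the excess of the resolution dimension over $d-1$, and its bimodule resolution is twisted periodic from exactly degree $g$ on. Cluster tilting is the case $g=0$. Conversely, every eventually twisted periodic Iwanaga--Gorenstein algebra, over any field, arises in this way. A prescribed periodicity class is realizable if $g\leq d+1$, it is uniquely realizable if $g\leq d$, and both bounds are sharp for every $d$. In characteristic zero we also show that the dimensions of the Hochschild (co)homology groups are eventually periodic even when the twist has infinite order.
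\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with endomorphism algebras whose bimodule resolutions repeat from some point on. Let $\Gamma$ be a finite-dimensional algebra over a field $k$. A {\it twisted bimodule} is a bimodule of the form $I={}_{\sigma}\Gamma_1$, where $\sigma$ is an automorphism of $\Gamma$. We call $\Gamma$ {\it eventually twisted periodic} if
$$\Omega^{h+n}_{\Gamma^e}(\Gamma)\cong\Omega^{h}_{\Gamma^e}(\Gamma)\otimes_\Gamma I$$
up to projective summands, for some $h\geq 0$, some $n\geq 1$ and some twisted bimodule $I$. We drop the word ``eventually'' if $h=0$, and the word ``twisted'' if $I=\Gamma$.

Extending work of Auslander and Reiten \cite{AR} and of Buchweitz \cite{Bu1}, Dugas \cite[Theorem 1.1]{Du} proved the following over a perfect field. If $T$ is a $d$-cluster tilting object in a Hom-finite stable category and $T[d]\cong T$, then its endomorphism algebra is twisted $(d+2)$-periodic, and it is periodic when $[d]$ has finite order on $\add(T)$. See also \cite{GKO} and \cite[Proposition 8.5]{CDIM}. After work of Amiot, Hanihara and Muro on the case $d=1$, Jasso and Muro \cite{JM} showed that every twisted periodic algebra over a perfect field arises in this way, from a category determined by the algebra, the twist and $d$. Enomoto \cite{En} has since shown that the twist can have infinite order.

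All of these algebras are self-injective. At the opposite extreme, Saito \cite{Sa} has studied rigid generators of $d$-periodic categories whose endomorphism algebras have global dimension at most $d$, and has shown that the category is then a periodic derived category. We will see that these are two ends of a single theory, whose natural range is the class of Iwanaga--Gorenstein algebras.

Let $\T$ be the stable category of a Frobenius $k$-category, and assume that $\T$ is Hom-finite with split idempotents. A nonzero object $T$ is {\it $d$-rigid} if $\T(T,T[i])=0$ for $0<i<d$. We call $T$ {\it resolving} if the resolution of each object of $\T$ by minimal right $\add(T)$-approximations is finite, and we write $\res T$ for the supremum of the lengths of these resolutions. Every $d$-cluster tilting object is $d$-rigid and resolving. Our first main result is the following.

\begin{therm}\label{main}
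Assume that $k$ is perfect and $d\geq 1$. Let $T\in\T$ be $d$-rigid and resolving with $T[d]\cong T$, and set $\Gamma=\T(T,T)$ and $I=\T(T,T[-d])$.
\begin{enumerate}
\item $\Gamma$ is Iwanaga--Gorenstein, and its self-injective dimension $g$ satisfies $\res T=d-1+g$. The object $T$ is $d$-cluster tilting if and only if $g=0$.
\item There is a morphism $\eta:\Gamma\to I[d+2]$ in $\D(\Gamma^e)$ whose cone is perfect. Up to projective summands,
$$\Omega^{g+d+2}_{\Gamma^e}(\Gamma)\cong\Omega^{g}_{\Gamma^e}(\Gamma)\otimes_\Gamma I,$$
and this fails if $g$ is replaced by a smaller non-negative integer.
\item If $[d]$ has order $r$ on $\add(T)$, then $\Gamma$ is eventually periodic with period dividing $(d+2)r$.
\item Suppose that $k$ has characteristic zero. Whatever the order of $[d]$, there is an $r\geq 1$ such that, for every finite-dimensional bimodule $N$, the sequence $\dim\Ext^i_{\Gamma^e}(\Gamma,N)$ is eventually periodic with period dividing $(d+2)r$.
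\end{enumerate}
\end{therm}

For $g=0$, parts (2) and (3) are the corresponding parts of Dugas's theorem. Part (4) adds to that theorem even for cluster tilting objects, and it applies to Enomoto's algebras. Rigidity can also be dropped, at the price of making $\Gamma$ a dg algebra (Theorem \ref{dg}).

The second main result shows that Theorem \ref{main} reaches every algebra that it could. By a {\it periodicity triple of degree $n$} we mean a triple $(\Gamma,I,\eta)$ consisting of a nonzero finite-dimensional algebra, a twisted bimodule, and a morphism $\eta:\Gamma\to I[n]$ in $\D(\Gamma^e)$ with perfect cone. Two triples are isomorphic if there are compatible isomorphisms of the algebras and of the bimodules carrying one morphism to the other. We say that $(\T,T)$ {\it realizes} the triple constructed from it in (\ref{eta}) below.

\begin{therm}\label{converse}
Let $k$ be any field and $d\geq 1$. Let $(\Gamma,I,\eta)$ be a periodicity triple of degree $d+2$. Then $\Gamma$ is Iwanaga--Gorenstein, say of self-injective dimension $g$.
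\begin{enumerate}
\item If $g\leq d+1$, the triple is realized by a $d$-rigid resolving object $T\cong T[d]$ in some category $\T$.
\item If $g\leq d$, the triple determines the derived endomorphism algebra of $T$ up to quasi-isomorphism, and hence determines $\T$ up to triangle equivalence.
\item For every $d$, part (1) fails for $g=d+2$ (if $|k|>3$) and part (2) fails for $g=d+1$.
\end{enumerate}
Every eventually twisted periodic Iwanaga--Gorenstein algebra occurs in (1) for a suitable $d$.
\end{therm}

Thus, over a perfect field, the algebras $\Gamma$ in Theorem \ref{main} are exactly the eventually twisted periodic Iwanaga--Gorenstein algebras. The case $g=0$ of Theorem \ref{converse}, over a perfect field, is the existence and uniqueness of dg models in \cite{JM}. Saito's theorem corresponds to part (2) with $I=\Gamma$ and $\Gamma$ of finite global dimension.

Our main tool is the connective cover of the derived endomorphism algebra of $T$. This device is familiar from cluster theory; see \cite{KY,HK,To}. Section 2 relates resolutions in $\T$ to resolutions over this dg algebra, and Section 3 contains the proof of Theorem \ref{main}. In Section 4 we rebuild the dg algebra by square-zero extensions, which take the place of the $A_\infty$-obstruction theory of \cite{JM}. The examples showing sharpness are in the last section.

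Modules are right modules, and complexes are graded cohomologically. We write $\D(R)$ and $\per(R)$ for the derived and perfect derived categories of a dg algebra $R$, and $\fib(f)$ for the cone of $f$ shifted by $[-1]$. A dg algebra is {\it connective} if it is concentrated in degrees $\leq 0$. A finite-dimensional algebra is {\it Iwanaga--Gorenstein} if it has finite injective dimension over itself on both sides; the two dimensions then agree \cite{Za}.

\section{Resolutions by a periodic object}

In this section $k$ is arbitrary, and $T\neq 0$ is an object of $\T$ with $T[d]\cong T$ and $\thick(T)=\T$. The last condition is automatic when $T$ is resolving. We do not yet assume that $T$ is rigid.

For $X\in\T$, put $X_0=X$ and form triangles
$$X_{i+1}\longrightarrow T_i\longrightarrow X_i\longrightarrow X_{i+1}[1]$$
in which $T_i\to X_i$ is a minimal right $\add(T)$-approximation. The {\it length} of this resolution is $\ell(X)=\sup\{i\mid X_i\neq 0\}$, and $\res T=\sup_X\ell(X)$. Since $[d]$ preserves $\add(T)$, we have $\ell(X[d])=\ell(X)$.

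By \cite{Ke}, the Frobenius category provides a dg algebra $E$ with $H^iE=\T(T,T[i])$, together with a triangle equivalence $\RHom(T,-):\T\to\per(E)$. We set
$$A=\tau_{\leq 0}E,\qquad FX=\tau_{\leq 0}\RHom(T,X)\in\D(A),\qquad S=H^0A/\rad\, H^0A.$$
If $FX=0$, then $\T(T,X[i])=0$ for all $i$ by periodicity, and so $X=0$.

We recall some standard facts, valid over any connective dg algebra with finite-dimensional cohomology in each degree. Let $M\in\D(A)$ have cohomology that is bounded above and finite-dimensional in each degree, and put
$$\pd_A M=\sup\{i\mid H^{-i}(M\lt_AS)\neq 0\}.$$
Suppose that $H^jM=0$ for $j>-i$. Choose $P\in\add(A)$ and a map $P[i]\to M$ inducing a projective cover on $H^{-i}$. Its cone $M'$ has cohomology in degrees $<-i$, and
\begin{equation}\label{min}
M'\lt_AS\cong\tau_{<-i}(M\lt_AS).
\end{equation}
Moreover $M\lt_AS=0$ implies $M=0$. By iteration, $M$ is perfect if and only if $\pd_AM<\infty$.

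\begin{lemma}\label{length}
For every nonzero $X\in\T$ we have $\ell(X)=\pd_AFX$.
\end{lemma}

\noindent{\it Proof.} The map $FT_0\to FX$ induces a projective cover on $H^0$. In particular it is surjective on $H^0$, so truncation yields a triangle $FX_1\to FT_0\to FX\to FX_1[1]$. By (\ref{min}) and induction, $(FX_i\lt_AS)[i]\cong\tau_{\leq -i}(FX\lt_AS)$ for all $i\geq 0$. Hence $X_i=0$ if and only if $i>\pd_AFX$. $\Box$\\

\begin{propos}\label{gldim}
The object $T$ is resolving if and only if $\pd_AS<\infty$. In this case $\res T=\pd_AS-2$.
\end{propos}

\noindent{\it Proof.} Put $e=\pd_AS$. Choose $f:T'\to T''$ in $\add(T)$ such that $\T(T,f)$ has cokernel $S$, and complete it to a triangle $Z\to T'\to T''\to Z[1]$. The cone $C$ of $Ff$ satisfies $H^0C=S$, and the five lemma gives $\tau_{<0}C\cong(FZ)[1]$. The triangle $C\to S\to (FZ)[2]\to C[1]$ and Lemma \ref{length} show that
$$e\leq\max\{1,\ell(Z)+2\}.$$
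So if $T$ is resolving, then $e$ is finite and $e\leq\res T+2$.

Now suppose that $e<\infty$. A dg module whose total cohomology is finite-dimensional and lies in degrees $\geq a$ is then perfect, with $\pd_A\leq e-a$. Given a triangle $X\to X'\to X''\to X[1]$, the map from the cone of $FX\to FX'$ to $FX''$ is bijective on cohomology in negative degrees. Hence the objects $X$ for which $FX$ is perfect form a thick subcategory. It contains $T$, so it is all of $\T$, and $T$ is resolving by Lemma \ref{length}.

Finally let $X\neq0$. There is a triangle
$$Q[-1]\longrightarrow FX\longrightarrow F(X[d])[-d]\longrightarrow Q$$
in which $Q$ has cohomology in degrees $1,\ldots,d$. The first term has $\pd_A\leq e-2$, and the third has $\pd_A=\ell(X)-d$. Thus $\ell(X)\leq\max\{e-2,\ell(X)-d\}$, which forces $\ell(X)\leq e-2$. $\Box$\\

We will often use the following observation. Let $J$ be a dg ideal in a dg algebra $R$, with quotient $\bar R$, and let $\mu:\bar R\lt_R\bar R\to\bar R$ be multiplication. Tensor the triangle $J\to R\to\bar R\to J[1]$ with $\bar R$ on either side. The resulting map $\bar R\to\bar R\lt_R\bar R$ is split by $\mu$, so
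\begin{equation}\label{fibre}
\fib(\mu)\cong(\bar R\lt_RJ)[1]\qquad\mbox{and}\qquad\fib(\mu)\cong(J\lt_R\bar R)[1],
\end{equation}
as $(\bar R,R)$-bimodules and as $(R,\bar R)$-bimodules respectively.

\begin{therm}\label{dg}
Let $\Gamma$ be the dg algebra $A/\tau_{\leq -d}A$, and put $Y=\Gamma\lt_A\Gamma$. There is a triangle
\begin{equation}\label{eta}
I[d+1]\longrightarrow Y\stackrel{\mu}{\longrightarrow}\Gamma\stackrel{\eta}{\longrightarrow}I[d+2]
\end{equation}
in $\D(\Gamma^e)$, in which $I$ is quasi-isomorphic to $\Gamma$ as a left module and as a right module. If $Y$ is perfect, then $T$ is resolving. The converse holds if $k$ is perfect.
\end{therm}

\noindent{\it Proof.} Put $J=\tau_{\leq -d}A$, and let $u\in A^{-d}$ be a cycle representing an isomorphism $T\to T[-d]$. Left multiplication by $u$ is a quasi-isomorphism of right modules $A[d]\to J$, and right multiplication gives one of left modules. By (\ref{fibre}), $I=\fib(\mu)[-d-1]$ has the stated property.

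Next, we have
$$S\lt_AS\cong S\lt_\Gamma Y\lt_\Gamma S\cong Y\lt_{\Gamma^e}(S\otimes_kS).$$
If $Y$ is perfect, this complex is bounded, and $T$ is resolving by Proposition \ref{gldim}. If $k$ is perfect, then $S^{\mathrm{op}}\otimes_kS$ is the quotient of $H^0(\Gamma^e)$ by its radical. Hence $\pd_{\Gamma^e}Y=\pd_AS$, which gives the converse. $\Box$\\

\noindent{\bf Remarks.} (1) If $T$ is $d$-rigid, then $H^iE=0$ unless $d\mid i$. We may then identify $\Gamma$ with the algebra $\T(T,T)$. By (\ref{fibre}), $I$ is naturally identified with the twisted bimodule $H^{-d}A=\T(T,T[-d])$. The isomorphism class of $(\Gamma,I,\eta)$ depends only on the quasi-isomorphism class of $E$.

(2) The theorem applies to every cluster tilting object that is fixed by some positive power of the suspension, whether or not that power matches its degree of rigidity.

\section{Bimodule resolutions of stable endomorphism algebras}

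We now draw consequences from the existence of $\eta$. In the next two results the field is arbitrary, and $\Omega$ stands for $\Omega_{\Gamma^e}$.

\begin{propos}\label{triple}
Let $(\Gamma,I,\eta)$ be a periodicity triple of degree $n\geq 3$. Put $Y=\fib(\eta)$ and $S=\Gamma/\rad\,\Gamma$.
\begin{enumerate}
\item $\Gamma$ is Iwanaga--Gorenstein. If $g$ is its self-injective dimension, then
$$\pd_{\Gamma^e}Y=\pd_\Gamma(S\lt_\Gamma Y)=n-1+g.$$
\item Composition with $\eta$ is an isomorphism $\Ext^i_{\Gamma^e}(I,-)\to\Ext^{i+n}_{\Gamma^e}(\Gamma,-)$ for all $i>g$.
\item For $h\geq0$, we have $\Omega^{h+n}(\Gamma)\cong\Omega^h(\Gamma)\otimes_\Gamma I$ up to projective summands if and only if $h\geq g$.
\end{enumerate}
\end{propos}

\noindent{\it Proof.} (1) Put $e=\pd_{\Gamma^e}Y$ and $e'=\pd_\Gamma(S\lt_\Gamma Y)$. Then $e'\leq e<\infty$. By induction on length, $\pd_\Gamma(M\lt_\Gamma Y)\leq e'$ for every finite-dimensional module $M$.

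The class $\eta$ defines a natural transformation $\eta_M:M\to M\otimes_\Gamma I[n]$ on $\D(\Gamma)$. For a module $M$ we obtain an exact sequence
$$\Hom_{\D(\Gamma)}(M\lt_\Gamma Y,\Gamma[i+n-1])\longrightarrow\Ext^i_\Gamma(M\otimes_\Gamma I,\Gamma)\longrightarrow\Ext^{i+n}_\Gamma(M,\Gamma).$$
The second map is zero. Indeed, any element of the middle group has the form $f\otimes I$ with $f:M\to I^{-1}[i]$. By naturality its image is $\eta_{I^{-1}[i]}\circ f$, and $\eta_{I^{-1}[i]}=0$ because $I^{-1}$ is projective.

It follows that the middle group vanishes for $i+n-1>e'$. Hence $\Gamma_\Gamma$ has injective dimension at most $e'-n+1$. The same argument on the left shows that $\Gamma$ is Iwanaga--Gorenstein, and we have $n-1+g\leq e'$.

On the other hand, writing $D$ for the $k$-dual, we have $\Gamma\otimes_k\Gamma\cong\Hom_k(D\Gamma,\Gamma)$ as bimodules. Therefore
\begin{equation}\label{cm}
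\Ext^i_{\Gamma^e}(\Gamma,\Gamma^e)\cong\Ext^i_\Gamma(D\Gamma,\Gamma)=0\qquad\mbox{for } i>g.
\end{equation}
The same vanishing holds for the twisted bimodule $I$. Thus $\Hom_{\D(\Gamma^e)}(Y,\Gamma^e[i])=0$ for $i>n-1+g$. This group is nonzero for $i=e$, as one sees from a minimal complex of projectives representing $Y$. So $e\leq n-1+g$, and (1) follows.

(2) The map in question sits between $\Hom(Y,-[i+n-1])$ and $\Hom(Y,-[i+n])$ in a long exact sequence. By (1), both vanish on modules when $i>g$.

(3) Let $h\geq g$. By (2), the functors $\Ext^1_{\Gamma^e}(\Omega^h(I),-)$ and $\Ext^1_{\Gamma^e}(\Omega^{h+n}(\Gamma),-)$ are isomorphic. By the theorem of Hilton and Rees \cite{HR}, the functor $\Ext^1(M,-)$ determines $M$ up to projective summands. Since $\Omega^h(I)\cong\Omega^h(\Gamma)\otimes_\Gamma I$, we get the required isomorphism.

Conversely, suppose that the isomorphism holds for some $h$. Tensoring with a module $M$ and iterating shows that $\Omega^h_\Gamma M$ is stably isomorphic to $(\Omega^{h+jn}_\Gamma M)\otimes_\Gamma I^{-j}$ for all $j\geq0$. Taking $j$ large, we find that $\Ext^i_\Gamma(\Omega^h_\Gamma M,\Gamma)=0$ for $i>0$. Hence $g\leq h$. $\Box$\\

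The following converse is a twisted form of an observation of Usui \cite{Us}.

\begin{lemma}\label{lift}
Let $\Gamma$ be Iwanaga--Gorenstein of self-injective dimension $g$. If $\Gamma$ is eventually twisted periodic, then it belongs to a periodicity triple of degree $d+2$ for some $d\geq 1$ with $g\leq d$.
\end{lemma}

\noindent{\it Proof.} By iterating the periodicity we may assume that $\Omega^{h+n}(\Gamma)$ and $\Omega^h(I)$ are stably isomorphic, where $n\geq g+3$. Then $\Gamma\cong I[n]$ in the singularity category of the Iwanaga--Gorenstein algebra $\Gamma^e$. By (\ref{cm}), the bimodule $\Omega^g(\Gamma)$ is maximal Cohen--Macaulay. For such a module, $\Ext$ agrees with Tate cohomology in positive degrees \cite[\S 6.3]{Bu2}. So our isomorphism is the image of some
$$\eta\in\Ext^{n-g}_{\Gamma^e}(\Omega^g(\Gamma),I)=\Ext^n_{\Gamma^e}(\Gamma,I).$$
The cone of $\eta$ vanishes in the singularity category, that is, it is perfect. $\Box$\\

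\noindent{\it Proof of Theorem \ref{main}.} By Theorem \ref{dg} and the first remark after it, $(\Gamma,I,\eta)$ is a periodicity triple of degree $d+2$. Part (2) therefore follows from Proposition \ref{triple}.

(1) Since $S\lt_AS\cong(S\lt_\Gamma Y)\lt_\Gamma S$, Proposition \ref{triple} gives $\pd_AS=d+1+g$. Hence $\res T=d-1+g$ by Proposition \ref{gldim}. It remains to recall why $T$ is $d$-cluster tilting exactly when $\res T\leq d-1$.

For any $X$, rigidity and induction on $j$ give $\T(T,X_j[i])=0$ for $1\leq i\leq j\leq d-1$. So if $T$ is $d$-cluster tilting, then $X_{d-1}\in\add(T)$. Conversely, if $\res T\leq d-1$, then
$$\T=\add(T)*\add(T[1])*\cdots*\add(T[d-1]).$$
Applying this decomposition to $X$, we see that $X\in\add(T)$ whenever $\T(X,T[i])=0$ for $0<i<d$. Applying it to $X[d-1]$ gives the same conclusion whenever $\T(T,X[i])=0$ for $0<i<d$.

(3) Composition identifies $I^{\otimes r}$ with $\T(T,T[-rd])$, which by hypothesis is isomorphic to $\Gamma$ as a bimodule. Now iterate (2).

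(4) Write $I={}_\sigma\Gamma_1$. Applying Proposition \ref{triple}(2) to twists of $N$, we obtain
$$\Ext^{i+j(d+2)}_{\Gamma^e}(\Gamma,N)\cong\Ext^i_{\Gamma^e}({}_{\sigma^j}\Gamma_1,N)\qquad(i>g,\ j\geq 0).$$
To study the dimension of the right side we may assume that $k$ is algebraically closed. The inner automorphisms form a closed connected normal subgroup $U$ of $\mathrm{Aut}(\Gamma)$. Let $G$ be the Zariski closure of $\langle\sigma\rangle U$, and let $r$ be the order of the finite cyclic group $G/G^0$.

Fix $i>g$ and a component $\sigma^aG^0$. The function $\alpha\mapsto\dim\Ext^i_{\Gamma^e}({}_\alpha\Gamma_1,N)$ is constant on $U$-cosets, and the Hochschild complex shows that it is upper semicontinuous. Hence the set $Z\subset\sigma^aG^0$ on which it exceeds its minimum on this component is closed, proper and $U$-stable.

A regular function on $G$, evaluated at the powers of $\sigma$, gives a linear recurrence sequence. By the Skolem--Mahler--Lech theorem \cite{Le}, the zero set of such a sequence in characteristic zero is the union of a finite set and finitely many arithmetic progressions. Suppose that $\sigma^j\in Z$ for infinitely many $j\geq 0$. Then this holds for all $j$ in some progression $j_0+b\mathbb{N}$ with $b\geq1$. So $Z$ contains $\sigma^{j_0}G'$, where $G'$ is the closure of $\langle\sigma^b\rangle U$. But $G'$ has finite index in $G$ and hence contains $G^0$, a contradiction.

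Thus, for large $j$, our dimension depends only on $j$ modulo $r$. Letting $i$ run from $g+1$ to $g+d+2$ completes the proof. $\Box$\\

\noindent{\bf Remarks.} (1) Taking $N=\Gamma$, $N=D\Gamma$ and $N=\Hom_k(M,M')$ in part (4) covers Hochschild cohomology, Hochschild homology and the groups $\Ext^i_\Gamma(M,M')$. The Poincar\'e series of all of these are therefore rational.

(2) Dugas's theorem also asserts that $\Tor^\Lambda_i(-,\Gamma)$ vanishes on $\Gamma$-modules for $i\neq0,d+1$. Here $\Lambda$ is the endomorphism ring of $T$ in the Frobenius category, and $\add(T)$ is assumed to contain the projectives. This too persists. The projective resolution of $\Gamma_\Lambda$ written down after \cite[Theorem 2.5]{Du} uses only that $T$ is $d$-rigid with $T[d]\cong T$. It shows that $\Gamma\lt_\Lambda\Gamma$ has just the two cohomology groups $\Gamma$ and $I$, in degrees $0$ and $-d-1$. These are projective on each side, so the assertion follows from $M\lt_\Lambda\Gamma\cong M\lt_\Gamma(\Gamma\lt_\Lambda\Gamma)$.\\

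In the presence of Serre duality, part (1) becomes a criterion for cluster tilting.

\begin{coro}
Let $T$ be as in Theorem \ref{main}. If $\T$ has a Serre functor fixing $T$, for instance if $\T$ is weakly Calabi--Yau, then $T$ is $d$-cluster tilting.
\end{coro}

\noindent{\it Proof.} If the Serre functor fixes $T$, then $D\Gamma\cong\Gamma$ as modules, so $g=0$. If the Serre functor is $[s]$, then $\T(T,T[s])\neq0$. Hence $d\mid s$ and $T[s]\cong T$. $\Box$

\section{Recovering the category from the algebra}

In this section $k$ is arbitrary and $\Gamma$ is a finite-dimensional algebra. For a connective dg algebra $R$ with $H^0R=\Gamma$ we put $Y(R)=\Gamma\lt_R\Gamma$, and we represent it by the bar complex $\bigoplus_{s\geq0}\Gamma\otimes R[1]^{\otimes s}\otimes\Gamma$. By (\ref{fibre}), the fibre of $Y(R)\to\Gamma$ has cohomology in degrees $\leq-2$. For a $\Gamma$-bimodule $N$, the group $\Hom_{\D(\Gamma^e)}(Y(R),N[m])$ is the Hochschild cohomology group $\mathrm{HH}^m(R,N)$.

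We recall the theory of Postnikov extensions; see \cite{DS} or \cite[\S7.4.1]{Lu}. Let $m\geq3$ and $\kappa:Y(R)\to N[m]$. After replacing $R$ by a connective cofibrant resolution, we can represent $\kappa$ by a derivation $\delta:R\to N$ of degree $m-1$ that vanishes on boundaries. Let $R_\kappa$ be the trivial extension $R\oplus N[m-2]$, with differential $(a,x)\mapsto(da,\delta a)$. The following facts are standard.
\begin{itemize}
\item[(P1)] A morphism $B\to R$, with $B$ cofibrant, lifts to $R_\kappa$ if and only if the image of $\kappa$ in $\mathrm{HH}^m(B,N)$ is zero.
\item[(P2)] Up to quasi-isomorphism over $R$, the dg algebra $R_\kappa$ depends only on $\kappa$. For a connective dg algebra $A$ and $q\geq1$, the map $\tau_{\geq-q}A\to\tau_{\geq-q+1}A$ is equivalent to one of the form $R_\kappa\to R$, with $N=H^{-q}A$ and $m=q+2$.
\end{itemize}
We need to know how such an extension changes $Y(R)$.

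\begin{lemma}\label{kill}
The map $Y(R_\kappa)\to Y(R)$ lifts to a map $Y(R_\kappa)\to\fib(\kappa)$ that is bijective on $H^i$ for all $i\geq-m$.
\end{lemma}

\noindent{\it Proof.} The projection $R_\kappa\to N$ is a derivation of graded algebras, and its composite with the differential is the pull-back of $\delta$. Viewed as a cochain on the summand $s=1$ of the bar complex, it is, up to sign, a null-homotopy of $Y(R_\kappa)\to Y(R)\to N[m]$. This defines the lift.

Let $K$ be the kernel of the surjection $Y(R_\kappa)\to Y(R)$. The lift restricts to a map $\pi:K\to N[m-1]$, and it has the same fibre as $\pi$. The complex $K$ is spanned by the tensors with at least one entry in $N$. Those with at least two such entries span a subcomplex $K_2$, which lies in degrees $\leq-2(m-1)\leq-m-1$. Up to sign, $\pi$ is the composite
$$K\longrightarrow K/K_2\cong Y(R)\otimes_\Gamma N[m-1]\otimes_\Gamma Y(R)\longrightarrow N[m-1],$$
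where the last map is induced by $Y(R)\to\Gamma$ on both sides. The fibre of the last map has cohomology in degrees $\leq-(m-1)-2$. So the fibre of $\pi$ has cohomology in degrees $\leq-m-1$, as required. $\Box$\\

The next lemma recovers a periodic category from its connective cover.

\begin{lemma}\label{loc}
Let $A$ be a connective dg algebra with $H^0A=\Gamma$. Suppose that $u\in A^{-d}$ is a cycle such that left and right multiplication by $u$ are both quasi-isomorphisms $A[d]\to\tau_{<0}A$. Then $\Gamma\in\per(A)$. In the quotient $\Q=\per(A)/\thick(\Gamma)$ we have $A[d]\cong A$, and the natural map $H^iA\to\Q(A,A[i])$ is bijective for $i\leq0$.
\end{lemma}

\noindent{\it Proof.} The cone of $u:A[d]\to A$ is $\Gamma$, which proves the first two claims. For $P\in\per(A)$, put $\Phi(P)=\varinjlim_j\Hom_{\D(A)}(A[jd],P)$, where the transition maps are given by composition with $u$. This functor is cohomological. It vanishes on modules with bounded cohomology, so it factors through $\Q$.

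The rule $f\mapsto fu^{-j}$ defines a natural map $\Phi\to\Q(A,-)$. Its inverse is the map that Yoneda's lemma associates with the class of $1_A$ in $\Phi(A)$. Hence $\Q(A,A[i])=\varinjlim_jH^{i-jd}A$. For $i\leq0$, all the transition maps are bijective. $\Box$\\

\noindent{\it Proof of Theorem \ref{converse}(1).} Put $Y=\fib(\eta)$. By Proposition \ref{triple}, $\Gamma$ is Iwanaga--Gorenstein and
\begin{equation}\label{bound}
\pd_{\Gamma^e}Y=d+1+g\leq 2d+2.
\end{equation}
We will construct connective dg algebras $R_m$, for $m\geq2d+2$, with
$$H^0R_m=\Gamma\qquad\mbox{and}\qquad\tau_{>-m}Y(R_m)\cong Y.$$

Since $Y(\Gamma)\cong\Gamma$, we can start with $R=\Gamma_\eta$. Its cohomology is $\Gamma$ in degree $0$ and $I$ in degree $-d$. Lemma \ref{kill} gives $\tau_{\geq-d-2}Y(R)\cong Y$. As a left $R$-module, $\tau_{<0}R$ is quasi-isomorphic to $\Gamma[d]$. So by (\ref{fibre}), the fibre of $Y(R)\to\Gamma$ is quasi-isomorphic to $Y(R)[d+1]$ as a complex of vector spaces. Therefore $H^iY(R)=0$ unless $d+1$ divides $i$, and we may take $R_{2d+2}=R$.

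Given $R_m$, put $N=H^{-m}Y(R_m)$ and consider the triangle
$$N[m]\longrightarrow\tau_{\geq-m}Y(R_m)\longrightarrow Y\longrightarrow N[m+1].$$
Since $m+1\geq2d+3$, the last map is zero by (\ref{bound}). Hence there is a morphism $\kappa:Y(R_m)\to N[m]$ inducing the identity on $H^{-m}$, and it satisfies $\tau_{\geq-m}\fib(\kappa)\cong Y$. By Lemma \ref{kill} we may take $R_{m+1}=(R_m)_\kappa$.

Choosing the cofibrant resolutions to be surjective, we obtain surjections $R_{m+1}\to R_m$ whose kernels have cohomology only in degree $2-m$. Let $A$ be the inverse limit of this tower. The map $A\to R_m$ is bijective on cohomology in a range of degrees that grows without bound as $m\to\infty$. The bar complex shows that the same is true of $Y(A)\to Y(R_m)$. Thus $Y(A)\cong Y$.

We now read off the cohomology of $A$. Put $J=\tau_{<0}A$. By (\ref{fibre}),
$$J\lt_A\Gamma\cong I[d]\qquad\mbox{and}\qquad\Gamma\lt_AJ\cong I[d].$$
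For a dg module with cohomology bounded above, tensoring with $\Gamma$ preserves the highest nonzero cohomology group. Hence $J$ has cohomology in degrees $\leq-d$, and $H^{-d}A\cong I$ as bimodules. Choose a cycle $u\in A^{-d}$ whose class generates $I$ freely on both sides. Left and right multiplication by $u$ give maps $A[d]\to J$ that become quasi-isomorphisms after tensoring with $\Gamma$. Applying the same principle to their cones shows that they are quasi-isomorphisms.

So Lemma \ref{loc} applies. Let $E$ be the endomorphism dg algebra of $A$ in the dg quotient \cite{Dr} that enhances $\Q$. Put $\T=\per(E)$ and $T=E$. By the lemma, $T[d]\cong T$ and $A\to\tau_{\leq0}E$ is a quasi-isomorphism. In particular $\T$ is Hom-finite and $T$ is $d$-rigid. The category $\T$ has split idempotents and is the stable category of a Frobenius category \cite{Ke}. Since $Y(A)\cong Y$, the pair $(\T,T)$ realizes $(\Gamma,I,\eta)$, and $T$ is resolving by Theorem \ref{dg}. $\Box$\\

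Together with Lemma \ref{lift}, this also proves the last sentence of Theorem \ref{converse}.\\

\noindent{\it Proof of Theorem \ref{converse}(2).} Let $E$ and $E'$ come from two realizations of the triple, with connective covers $A$ and $A'$. We may assume that $A$ is cofibrant.

By (P2), $\tau_{\geq-d}A$ is quasi-isomorphic to $\Gamma_\kappa$ for some $\kappa:\Gamma\to I[d+2]$. By (\ref{fibre}) and Lemma \ref{kill} there are isomorphisms
$$\fib(\eta)=Y(A)\cong\tau_{\geq-d-1}Y(\tau_{\geq-d}A)\cong\fib(\kappa),$$
compatible with the maps to $\Gamma$. So $\kappa$ and $\eta$ differ by an automorphism of $I$, and $\tau_{\geq-d}A$ is quasi-isomorphic to $\Gamma_\eta$. The same holds for $A'$. Hence there is a morphism $A\to\tau_{\geq-d}A'$ that is bijective on $H^0$ and on $H^{-d}$.

We lift this morphism successively along the surjections $\tau_{\geq-q}A'\to\tau_{\geq-q+1}A'$ for $q>d$. If $d$ does not divide $q$, the surjection is a quasi-isomorphism and there is no obstruction. Otherwise $q\geq2d$, and by (P1) and (P2) the obstruction lies in
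$$\Hom_{\D(\Gamma^e)}(Y(A),(H^{-q}A')[q+2]).$$
This group is zero, since $\pd_{\Gamma^e}Y(A)=d+1+g<2d+2$. In the limit we obtain a morphism $A\to A'$ that is bijective on $H^0$ and on $H^{-d}$. Each of the two cohomology rings is the tensor algebra of $H^{-d}$ over $H^0$, so this morphism is a quasi-isomorphism.

It remains to recover $E$ from $A$. The cycle $u$ from the proof of Theorem \ref{dg} is invertible in $H^*E$, so the functor $-\lt_AE$ annihilates its cone $\Gamma$. It therefore induces a quasi-functor from the dg quotient enhancing $\Q$ to perfect dg $E$-modules, taking $A$ to $E$. By Lemma \ref{loc}, the induced map $\Q(A,A[i])\to H^iE$ is bijective for $i\leq0$. By periodicity it is bijective for all $i$. Thus $E$ is quasi-isomorphic to the endomorphism dg algebra of $A$ in the dg quotient, and likewise for $E'$. $\Box$\\

\noindent{\bf Remark.} When $g=0$ the class $\eta$ can be omitted from the data, as it is in \cite{JM}. Indeed, $\eta$ is then a stable isomorphism $\Omega^{d+2}_{\Gamma^e}(\Gamma)\to I$. Any two of these differ by a stable automorphism of $I$, and such a stable automorphism lifts to an automorphism.

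\section{Examples and concluding remarks}

We first prove Theorem \ref{converse}(3). For $n\geq2$, let $Q_n$ be the quiver with vertices $0,\ldots,n$, arrows $a_i:i-1\to i$ for $1\leq i\leq n$, and one further arrow $b:0\to n$. The algebra $\Gamma_n=kQ_n/\rad^2$ has global dimension $n$. The $i^{th}$ term of its minimal bimodule resolution has one indecomposable summand for each path of length $i$. In particular, every bounded complex of finite-dimensional $\Gamma_n$-bimodules is perfect.

\begin{propos}
If $|k|>3$, there is a periodicity triple of degree $d+2$ with $g=d+2$ that is not realized.
\end{propos}

\noindent{\it Proof.} Put $n=d+2$ and $\Gamma=\Gamma_n$. Choose $\lambda\in k$ different from $0$ and $\pm1$. Let $\sigma$ multiply $b$ by $\lambda$ and fix the vertices and the other arrows, and let $I={}_\sigma\Gamma_1$. The only path of length $n$ is parallel to $b$, and no path of length $n-1\geq2$ is parallel to an arrow or a vertex. So $\Ext^n_{\Gamma^e}(\Gamma,I)$ is one-dimensional. It is spanned by the class $\eta$ of the cocycle that sends the long path to $b$.

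Suppose that $(\T,T)$ realizes $(\Gamma,I,\eta)$. Let $u:T\to T[-d]$ be the isomorphism corresponding to $1\in I$. The functor $[d]$ is a dg autoequivalence, and together with $u$ it defines an automorphism of $E$ in the homotopy category of dg algebras. This automorphism acts on $H^0E$ by $\sigma^{\pm1}$ and sends $u$ to $\pm u$. By naturality of (\ref{eta}), it preserves $\eta$. On the other hand, it multiplies the above cocycle by $\pm\lambda^{\pm1}\neq1$. This is a contradiction. $\Box$\\

\begin{propos}
There is a periodicity triple of degree $d+2$ with $g=d+1$ that is realized in two inequivalent triangulated categories.
\end{propos}

\noindent{\it Proof.} Put $n=d+1$ and $H=kQ_n$. For $c\in\{0,1\}$, let $\theta_c$ be the automorphism of $H$ that sends $b$ to $b+c\,a_1\cdots a_n$ and fixes the vertices and the other arrows. Let $E_c=H[u^{\pm1};\theta_c]$ be the skew Laurent polynomial ring, with $u$ in degree $-d$ and zero differential. Put $\T_c=\per(E_c)$.

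Let $S_i$ be the simple $H$-modules, with conventions such that an arrow $i\to j$ contributes to $\Ext^1_H(S_i,S_j)$. Define
$$T_c=\Big(\bigoplus_{i=0}^nS_i[i]\Big)\lt_HE_c.$$
This object generates $\T_c$. The graded endomorphism ring of $\bigoplus_iS_i[i]$ in $\D(H)$ is $\Gamma_n$, with the arrows $a_i$ in degree $0$ and with $b$ in degree $1-n=-d$.

Since $n\geq2$, the automorphism $\theta_c$ is the identity modulo $\rad^2H$. So it fixes the simple modules and acts trivially on their extension groups. The graded endomorphism ring of $T_c$ is therefore a Laurent extension of this graded algebra by $u$, and it does not depend on $c$. It is concentrated in degrees divisible by $d$, and its part of degree zero is isomorphic to $\Gamma_n$.

Thus $T_0$ and $T_1$ are $d$-rigid, are fixed by $[d]$, and have the same pair $(\Gamma,I)$. They are resolving by Theorem \ref{dg}. They also have the same class $\eta$, because $\Ext^{d+2}_{\Gamma^e}(\Gamma,I)=0$.

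To distinguish the two categories, note that a graded $E_c$-module amounts to a $d$-tuple of $H$-modules. So $E_c$ is graded hereditary, and the objects of $\T_c$ are determined by their cohomology. The functor $[d]$ twists each of the $d$ modules by $\theta_c^{\pm1}$. Hence every $X\in\T_0$ satisfies $X[d]\cong X$.

Now let $M_x$ be the $H$-module with $k$ at each vertex, on which each $a_i$ acts by $1$ and $b$ acts by $x\in k$. These modules are pairwise non-isomorphic, and twisting by $\theta_1$ takes $M_x$ to $M_{x\pm1}$. So $M_0\lt_HE_1$ is not fixed by $[d]$, and $\T_1$ is not triangle equivalent to $\T_0$. $\Box$\\

There is no shortage of algebras with $g>0$ to which our results apply. Iwanaga--Gorenstein monomial algebras are eventually periodic, by the work of Dotsenko, G\'elinas and Tamaroff \cite{DGT}; see also \cite{Us}. So each of them, and in particular each finite-dimensional gentle algebra, is the endomorphism algebra of a $d$-rigid resolving object $T\cong T[d]$ for a suitable $d$.

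For another family, let $(\Gamma',I',\eta')$ be a periodicity triple of degree $d+2$ with $\Gamma'$ self-injective and not semisimple. Let $C$ be a bound quiver algebra of global dimension $g$, where $1\leq g\leq d$. Then $(C\otimes\Gamma',C\otimes I',C\otimes\eta')$ is a periodicity triple whose algebra has self-injective dimension $g$, and it has a unique realization. This algebra is neither self-injective nor of finite global dimension, so it is covered by neither \cite{JM} nor \cite{Sa}.

Finally, we mention two questions that are not settled here. Our proof of Theorem \ref{main}(4) uses characteristic zero in an essential way, and we do not know whether the Hochschild (co)homology dimensions are always eventually periodic in positive characteristic. Nor do we decide whether $[d]$ must have finite order on $\add(T)$ when $\T$ is Calabi--Yau. This includes the question about higher preprojective algebras raised at the end of \cite{Du}. For those algebras, in characteristic zero, we obtain only the periodicity of dimensions in Theorem \ref{main}(4).

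\end{document}
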